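\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}[thmintro]
\newtheorem*{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar{\partial}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ind}{ind}

\title{The Schweitzer complex and two connecting homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stelzig's theorem that the Schweitzer complex is elliptic and gives rise to cohomological functors. The operator $\del\delbar$ in the middle of the complex induces a composite of two connecting homomorphisms. This bounds the cohomology by row and column cohomology, and the whole theorem follows from that one bound. The same argument recovers duality and the comparison with the Hirzebruch-Riemann-Roch relations.
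\end{abstract}
\maketitle

\section*{Introduction}

Let $A_X$ be the double complex of smooth complex valued forms on a complex manifold $X$. Its Bott-Chern and Aeppli groups
\[
H_{BC}(X)=\frac{\ker\del\cap\ker\delbar}{\im\del\delbar}\qquad\text{and}\qquad H_A(X)=\frac{\ker\del\delbar}{\im\del+\im\delbar}
\]
are part of the cohomology of the Schweitzer complexes $\cL_{p,q}(X)$. These complexes go back to Bigolin \cite{Bi} and were studied by Demailly and Schweitzer \cite{De,Sc}; see \cite{Pi} for their history. The purpose of this note is to simplify the proof of the main theorem of \cite{St}:

\begin{thmintro}[Stelzig]\label{A}
Let $p,q\in\Z$.
\begin{enumerate}
\item On every complex manifold $X$, the complex $\cL_{p,q}(X)$ is elliptic.
\item In every degree $k\in\Z$, the functor $X\mapsto H^k(\cL_{p,q}(X))$ is cohomological. In particular, its values on compact manifolds are finite dimensional.
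\end{enumerate}
\end{thmintro}

The theorem consists of three assertions, and \cite{St} has a separate argument for each. Exactness of the symbol sequence is checked by constructing primitives in four consecutive degrees, the other degrees being analogous. Vanishing on squares is checked by going through the possible positions of a square. Finiteness is derived from the decomposition of double complexes into squares and zigzags \cite{KQ,St21}, or from the theory of elliptic complexes. The later papers \cite{Pi} and \cite{LR} quote \cite{St} for the first and the second assertion, respectively.

Here all three are read off from the following inequality, valid for any bounded double complex $A$ (the letter $h$ denotes the dimension of a cohomology group):
\begin{equation}\label{bound}\tag{$*$}
h^k(\cL_{p,q}(A))\ \le\ \sum_{r<p}h_{\delbar}^{r,k-r}(A)+\sum_{s\ge q}h_{\del}^{k+1-s,s}(A).
\end{equation}
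Its right hand side vanishes for symbols and for squares, and is finite for compact manifolds. Its proof needs only the long exact cohomology sequence and treats all degrees at once. It also yields the duality theorem of \cite{St}:

\begin{corintro}[Stelzig]\label{dual}
If $X$ is compact of dimension $n$, then $H^k(\cL_{p,q}(X))$ is dual to $H^{2n-k-1}(\cL_{n-p+1,n-q+1}(X))$ via $(\omega,\eta)\mapsto\int_X\omega\wedge\eta$.
\end{corintro}

Comparing $\cL_{p,q}$ with truncations of the de Rham complex is an old idea. Demailly's proof of finiteness \cite[VI, \S12]{De} does so on the level of sheaves, using local solvability. For $p=q$, Burgos \cite[\S2]{Bu} gives a homotopy equivalence between a real form of the complex and a cone built from the Hodge filtration. In the Aeppli degree, \eqref{bound} refines a bound of Angella and Tardini \cite[Thm.~2.1]{AT}. Acyclicity of $\cL_{p,q}(A)$ for $A$ with exact rows and columns can also be obtained by combining the lemma on squares in \cite{St} with the decomposition theorem. The contribution of this note is to replace those tools by the factorization \eqref{factor} below, and to apply the result to the symbol.

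Finally, counting indices instead of dimensions gives the second theorem of \cite{St}. It concerns the Euler characteristic $\chi_{p,q}(X)$ and the topological index $td_{p,q}(X)$ of $\cL_{p,q}(X)$.

\begin{thmintro}[Stelzig]\label{B}
For compact $X$, the system of equations $\chi_{p,q}(X)=td_{p,q}(X)$, $p,q\in\Z$, is equivalent to the system of Hirzebruch-Riemann-Roch relations.
\end{thmintro}

\section*{Proofs of the main results}

\subsection*{The Schweitzer complex}
Let $A=\bigoplus A^{r,s}$ be a double complex of $\C$-vector spaces, with anticommuting differentials $\del,\delbar$ of bidegrees $(1,0),(0,1)$, and put $d=\del+\delbar$. We always assume that $A$ is bounded, i.e.\ that only finitely many $A^{r,s}$ are nonzero. Its rows are the complexes $(A^{\bullet,s},\del)$ and its columns are the complexes $(A^{r,\bullet},\delbar)$. Dimensions take values in $\{0,1,2,\dots,\infty\}$.

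Fix $p,q\in\Z$ and consider two half planes and three quadrants:
\begin{gather*}
W=\bigoplus_{r<p}A^{r,s},\qquad N=\bigoplus_{s\ge q}A^{r,s},\\
P=\bigoplus_{r<p,\ s<q}A^{r,s},\qquad Q=\bigoplus_{r<p,\ s\ge q}A^{r,s},\qquad R=\bigoplus_{r\ge p,\ s\ge q}A^{r,s}.
\end{gather*}
Each is a subquotient of the total complex of $A$, so it is a complex, graded by $r+s$, whose differential is $d$ followed by projection. In the following picture, $W$ is the western half and $N$ is the northern half:
\[
\begin{array}{ccc}
Q&\overset{\del}{\longrightarrow}&R\\[2pt]
{\scriptstyle\delbar}\big\uparrow\phantom{\scriptstyle\delbar}&&\\[4pt]
P&&
\end{array}
\]
The complex $P$ ends with $P^{p+q-2}=A^{p-1,q-1}$, and $R$ begins with $R^{p+q}=A^{p,q}$. The Schweitzer complex $\cL=\cL_{p,q}(A)$ is obtained by splicing the two,
\[
\cdots\longrightarrow P^{p+q-3}\longrightarrow P^{p+q-2}\overset{\del\delbar}{\longrightarrow}R^{p+q}\longrightarrow R^{p+q+1}\longrightarrow\cdots,
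\]
with $P^k$ and $R^{k+1}$ placed in degree $k$. For a complex manifold, $\cL_{p,q}(X):=\cL_{p,q}(A_X)$.

\begin{lem}
The inequality \eqref{bound} holds for all $p,q,k\in\Z$. In particular, if the rows and columns of $A$ are exact, then so is $\cL_{p,q}(A)$.
\end{lem}

\begin{proof}
We have three short exact sequences of complexes, with connecting homomorphisms as shown:
\begin{align*}
&0\to Q\to W\to P\to 0, &\alpha^k&:H^k(P)\to H^{k+1}(Q),\\
&0\to R\to N\to Q\to 0, &\beta^k&:H^k(Q)\to H^{k+1}(R),\\
&0\to R^{\bullet+1}\to \cL\to P\to 0, &\gamma^k&:H^k(P)\to H^{k+2}(R).
\end{align*}
Each of these maps is computed by regarding a cocycle of the quotient as an element of the middle complex and applying the differential there. Thus $\alpha$ applies $\delbar$ to the component in row $q-1$, while $\beta$ applies $\del$ to the component in column $p-1$, and $\gamma$ applies $\del\delbar$ to the component in bidegree $(p-1,q-1)$. Since $\delbar$ preserves columns,
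\begin{equation}\label{factor}
\gamma^k=\beta^{k+1}\circ\alpha^k.
\end{equation}
The three long exact sequences give
\begin{equation}\label{les}
\begin{aligned}
h^k(W)&=\dim\ker\alpha^k+\dim\coker\alpha^{k-1},\\
h^{k+1}(N)&=\dim\ker\beta^{k+1}+\dim\coker\beta^{k},\\
h^k(\cL)&=\dim\ker\gamma^k+\dim\coker\gamma^{k-1}.
\end{aligned}
\end{equation}
Both $\dim\ker$ and $\dim\coker$ are subadditive under composition of linear maps, so
\[
h^k(\cL)\le h^k(W)+h^{k+1}(N).
\]
Now $W$ is a finite iterated extension of the columns with $r<p$, and $N$ is a finite iterated extension of the rows with $s\ge q$. As $h^k$ is subadditive in extensions, \eqref{bound} follows. (This last step is Fr\"olicher's inequality \cite{Fr}.)
\end{proof}

\subsection*{Cohomological functors}
In the terminology of \cite{St}, a functor on compact complex manifolds is cohomological if its values are finite dimensional and it has the form $X\mapsto H(A_X)$, where $H$ is a linear functor on double complexes that sends squares to zero. A square consists of four copies of $\C$, in the bidegrees $\{r,r+1\}\times\{s,s+1\}$, with all four arrows between them isomorphisms.

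\begin{proof}[Proof of Theorem \ref{A}(2)]
By construction, $H=H^k\circ\cL_{p,q}$ is a linear functor and commutes with direct sums. A square has exact rows and columns, so $H$ vanishes on it by the Lemma. For compact $X$, the Hodge numbers $h_{\delbar}^{r,s}(X)$ are finite \cite{CS}, and $h_\del^{r,s}(X)=h_{\delbar}^{s,r}(X)$ by conjugation. Hence $\dim H(A_X)<\infty$ by \eqref{bound}.\footnote{When noncompact manifolds are allowed, the definition in \cite{St} asks instead for finite dimensional values on the bounded indecomposable double complexes, that is, on squares and zigzags \cite{KQ,St21}. These are finite dimensional, hence so are their Schweitzer complexes.}
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
As in \cite{St}, we compare $A_X$ with its dual. Let $D^{r,s}$ be the algebraic dual of $A_X^{n-r,n-s}$, with $d\varphi=(-1)^{r+s+1}\varphi\circ d$. The map $\omega\mapsto\int_X\omega\wedge(\,\cdot\,)$ is injective, and it is a map of double complexes $A_X\to D$ by Stokes' theorem. Serre duality \cite{Se} says that it induces an isomorphism on the cohomology of every column. By conjugation the same holds for rows. So $D/A_X$ has exact rows and columns, and $\cL_{p,q}(D/A_X)$ is exact by the Lemma.

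Since $\cL_{p,q}$ preserves short exact sequences, $\cL_{p,q}(X)\to\cL_{p,q}(D)$ is a quasi-isomorphism. Comparing bidegrees, $\cL^k_{p,q}(D)$ is the dual of $\cL^{2n-k-1}_{n-p+1,n-q+1}(X)$, and the differentials are transposes up to sign. Taking cohomology proves the claim.
\end{proof}

\subsection*{Ellipticity}
We have to show that the sequence of principal symbols of $\cL_{p,q}(X)$ is exact at every nonzero real covector $\xi\in T_x^*X$. Here $\del\delbar$ has order two and the other differentials have order one.

\begin{proof}[Proof of Theorem \ref{A}(1)]
Write $\Lambda^{r,s}$ for the space of $(r,s)$-forms at $x$. Up to powers of $i$, the symbols of $\del$, $\delbar$ and $\del\delbar$ are exterior multiplication by $\xi^{1,0}$, $\xi^{0,1}$ and $\xi^{1,0}\wedge\xi^{0,1}$. The symbol sequence is therefore the Schweitzer complex of the double complex
\[
K=(\Lambda^{\bullet,\bullet},\ \xi^{1,0}\wedge\,\cdot\,,\ \xi^{0,1}\wedge\,\cdot\,).
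\]
As $\xi$ is real and nonzero, $\xi^{1,0}$ and its conjugate $\xi^{0,1}$ are both nonzero. Choose a vector $v$ of type $(1,0)$ with $\xi^{1,0}(v)=1$. The identity $\iota_v(\xi^{1,0}\wedge\omega)+\xi^{1,0}\wedge\iota_v\omega=\omega$ shows that the rows of $K$ are exact, and its conjugate shows that the columns are. By the Lemma, $\cL_{p,q}(K)$ is exact.
\end{proof}

\subsection*{Index formulae}
Let $X$ be compact of dimension $n$. The Hirzebruch-Riemann-Roch relations are the equations $\chi_r=td_r$, $r\in\Z$, where
\[
\chi_r=\sum_s(-1)^sh_{\delbar}^{r,s}(X),\qquad td_r=\int_X Td(X)\,ch(\Omega^r).
\]
After choosing a hermitian metric, the symbols of the Dolbeault and Schweitzer complexes are associated with the $U(n)$-structure of $X$. The topological index of such an elliptic complex depends only on the alternating sum $V$ of the underlying representations of $U(n)$. By \cite[\S2]{AS}, it is
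\[
\tau(V)=(-1)^n\int_X\frac{ch(V)}{c_n}\,Td(T_{\mathbb R}X\otimes\C),
\]
where the division is carried out in the rational cohomology of $BU(n)$. We use only that $\tau$ is additive and that its value on the Dolbeault complex $\sum_s(-1)^s\Lambda^{r,s}$ is $td_r$.

\begin{proof}[Proof of Theorem \ref{B}]
Take $A=A_X$ in the proof of the Lemma. Then $W$ and $N$ have finite dimensional cohomology, so by \eqref{les} all $\alpha^k$ and $\beta^k$ have finite dimensional kernel and cokernel. The index $\ind=\dim\ker-\dim\coker$ is additive under composition, so \eqref{factor} and \eqref{les} give
\[
\chi_{p,q}=\sum_k(-1)^k\ind\gamma^k=\sum_k(-1)^k\left(\ind\alpha^k+\ind\beta^{k+1}\right)=\chi(W)-\chi(N).
\]
Compute $\chi(W)$ by columns and $\chi(N)$ by rows. Conjugation and Serre duality give $h_\del^{r,s}=h_{\delbar}^{n-s,n-r}$, and hence
\begin{equation}\label{chi}
\chi_{p,q}=\sum_{r<p}(-1)^r\chi_r-\sum_{r\le n-q}(-1)^r\chi_r.
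\end{equation}
For the topological side, form the same five regions from the representations $\Lambda^{r,s}$, and denote alternating sums by brackets. Then $[\cL]=[P]-[R]=[W]-[N]$. Rewriting $[N]$ by means of the Hodge star $\Lambda^{r,s}\cong\Lambda^{n-s,n-r}$ and applying $\tau$, we find
\begin{equation}\label{td}
td_{p,q}=\sum_{r<p}(-1)^rtd_r-\sum_{r\le n-q}(-1)^rtd_r.
\end{equation}
By \eqref{chi} and \eqref{td}, the relations $\chi_r=td_r$ imply $\chi_{p,q}=td_{p,q}$ for all $p,q$. For the converse, take $q=n-p$, which gives $\chi_{p,n-p}-td_{p,n-p}=(-1)^{p+1}(\chi_p-td_p)$.
\end{proof}

\end{document}
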